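\documentclass{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\set}[1]{\langle #1\rangle}
\newcommand{\nt}{\medskip\noindent}
\newcommand{\eop}{\hfill$\Box$\medskip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{Eigenvalue monotonicity under diagonal shifts:\\
a classification and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Hermitian matrices and matrices with nonpositive off-diagonal entries have a
property in common. Their least real eigenvalue depends continuously and
monotonically on the diagonal. This paper finds all matrices with that
property. Every irreducible one is assembled from matrices of these two kinds
by a single rank-one gluing operation. This solves the Taussky unification
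problem for eigenvalue monotonicity, and for the Hadamard--Fischer inequality,
among classes invariant under real diagonal shifts.

Section~4 reviews the problem and states the classification, which is proved in
Section~5. Section~6 draws two consequences. First, for irreducible matrices
without cuts, the stability conjectures of Carlson, Engel--Schneider and Varga
become true once their hypotheses are imposed on the diagonal shifts as well.
Secondly, the Perron--Frobenius theorem has an exact converse. Section~7 shows
that gluing can destroy stability completely: any nonreal number can then be an
eigenvalue. Totally nonnegative matrices are not invariant under shifts, and
Section~8 gives a determinantal condition for stability that covers them along
with the other two classical families. Open problems are listed in Section~9.

\section{Notation}

The set $\{1,\dots,n\}$ is written $\set n$. A subset $\alpha$ has cardinality
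$\#\alpha$ and complement $\alpha^c$, and $\alpha i$ stands for
$\alpha\cup\{i\}$. The unit vectors are $e_k$, the vector of ones is
$\mathbf 1$, and the square matrix of ones is $J$. Throughout,
$$D=\diag(d_1,\dots,d_n),\qquad d\in\R^n,\qquad \partial_k:=\partial/\partial d_k .$$
A polynomial is {\em multiaffine\/} if its degree in each variable is at most one.

\section{Basic matrix notions}

For $A\in\C^{n\times n}$, write $A(\alpha,\beta)$ for the submatrix with rows
$\alpha$ and columns $\beta$, and $A[\alpha,\beta]$ for its determinant. For
$\alpha=\beta$ these are shortened to $A(\alpha)$ and $A[\alpha]$, with
$A[\emptyset]:=1$. The least real eigenvalue of $A$ is $l(A)$; if there is none,
$l(A):=\infty$. A matrix is {\em stable\/} if all its eigenvalues have positive
real part.

A {\em $P$-matrix\/} has positive principal minors. A {\em $Z$-matrix\/} is a
real matrix with nonpositive off-diagonal entries. An {\em $M$-matrix\/} is
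both. A {\em signature matrix\/} is diagonal with entries $\pm1$.

A $P$-matrix is {\em GKK\/} if both sides of the Desnanot--Jacobi identity
\begin{equation}\label{DJ}
A[\alpha i]\,A[\alpha j]-A[\alpha]\,A[\alpha ij]
=A[\alpha i,\alpha j]\,A[\alpha j,\alpha i]
\end{equation}
are nonnegative for all $\alpha$ and all distinct $i,j\notin\alpha$. An
{\em $\omega$-matrix\/} satisfies $l(A(\beta))\le l(A(\alpha))<\infty$ for
$\emptyset\ne\alpha\subseteq\beta$. A {\em $\tau$-matrix\/} is an
$\omega$-matrix with $l(A)\ge0$.

\nt{\bf Theorem (Gantmacher, Krein \cite{GK}, Carlson \cite{C1}).} {\em A
$P$-matrix is GKK if and only if it satisfies the Hadamard--Fischer inequality
\begin{equation}\label{HF}
A[\alpha]\,A[\beta]\ge A[\alpha\cup\beta]\,A[\alpha\cap\beta]
\qquad\text{for all }\alpha,\beta\subseteq\set n .
\end{equation}}

The digraph of $A$ has an arc $a\to b$ when $a\ne b$ and $A_{ab}\ne0$. The matrix
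is {\em irreducible\/} if this digraph is strongly connected. The entries of the
adjugate are
\begin{equation}\label{paths}
(\adj A)_{ab}=\sum_\pi\pm\,(\text{product of the entries along }\pi)\,A[\pi^c],
\end{equation}
summed over the simple paths $\pi$ from $a$ to $b$.

A {\em cut\/} of $A$ is a partition $\set n=X\cup Y$ with $\#X,\#Y\ge2$ such that
$A(X,Y)$ and $A(Y,X)$ both have rank at most one. Matrices of order at most three
have no cuts, and neither does a generic matrix of any order. Given
\begin{equation}\label{pieces}
A_1=\begin{pmatrix}B&u\\ y^T&m_1\end{pmatrix},\qquad
A_2=\begin{pmatrix}m_2&v^T\\ x&C\end{pmatrix},
\end{equation}
indexed by $X\cup\{*\}$ and $\{*\}\cup Y$, their {\em gluing\/} at the index $*$ is
\begin{equation}\label{glue}
A=\begin{pmatrix}B&uv^T\\ xy^T&C\end{pmatrix}.
\end{equation}
The scalars $m_1,m_2$ do not affect the result.

\section{Taussky unification problem and diagonal shifts}

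In 1958 Taussky \cite{T} asked for a common treatment of the parallel theorems on
positive matrices and on positive definite matrices. The classes of Section~3
grew out of this question. Positive definite matrices, $M$-matrices and
nonsingular totally nonnegative matrices are all GKK $\tau$-matrices, and all
are stable. Carlson \cite{C2} conjectured that GKK matrices are stable. Engel and
Schneider \cite{ES} asked the same of nonsingular $\tau$-matrices, and Hershkowitz
\cite{He} of GKK $\tau$-matrices. Varga \cite V conjectured that a $\tau$-matrix
of order $n\ge2$ satisfies
\begin{equation}\label{varga}
|\arg(\lambda-l(A))|\le\frac\pi2-\frac\pi n
\qquad\text{for every eigenvalue }\lambda\ne l(A).
\end{equation}
Holtz \cite{H1,H2} refuted all four conjectures; see also \cite{HS}.

Those classes ignore a symmetry of the two original examples: Hermitian matrices
and $Z$-matrices keep their type when $D$ is added. Borcea, Br\"and\'en and
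Liggett \cite{BBL} considered the {\em Rayleigh\/} matrices, for which $A+D$ is
GKK for all $d\ge0$. They also proposed classifying GKK matrices by properties of
this kind. Here all real shifts are allowed.

\nt{\bf Theorem 1.} {\em Let $A\in\C^{n\times n}$ have real principal minors. The
following are equivalent.
\begin{itemize}
\item[\rm(a)] $l(A+D)$ is a finite continuous function of $d\in\R^n$.
\item[\rm(b)] $l(A+D)$ is nondecreasing in each $d_k$.
\item[\rm(c)] $A+D$ is an $\omega$-matrix for every $d\in\R^n$.
\item[\rm(d)] $A+D$ is GKK whenever it is a $P$-matrix.
\item[\rm(e)] Each diagonal block in the Frobenius normal form of $A$ is obtained
from Hermitian matrices and $Z$-matrices by gluings, permutation similarities and
diagonal similarities.
\end{itemize}
If $A$ is irreducible and has no cut, these conditions hold if and only if $A$ is
diagonally similar to a Hermitian matrix or to a $Z$-matrix.}

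\medskip
Two lines of earlier work are closest to this. Al Ahmadieh and Vinzant
\cite{AV,A} studied matrices for which $\det(A+D)$ is a real stable polynomial.
That hypothesis is much stronger than (a), and leaves only Hermitian matrices.
Their method of factoring the right side of (\ref{DJ}) as a polynomial in $d$ is
used below. In probability, Kogan and Marcus \cite{KM} found a dichotomy between
symmetric matrices and inverse $M$-matrices for permanental kernels of order
three; see \cite{E,EM} for higher orders. The role of cuts in problems on
principal minors was discovered by Hartfiel and Loewy \cite{HL,L}, and splitting
a matrix along a cut is a standard device; see, e.g., \cite{CGGR}.

\section{Classification}

In this section $A$ has real principal minors. Put
$$f:=\det(A+D),\qquad N:=\adj(A+D),\qquad G:=N/f,\qquad
\Omega:=\{d: A+D\text{ is a $P$-matrix}\}.$$
The polynomials $f$ and $N_{ab}$ are multiaffine, and $N_{ab}$ involves neither
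$d_a$ nor $d_b$.

The set $\Omega$ is open, nonempty, and closed under raising coordinates; hence it
is connected. Lowering one coordinate of a point of $\Omega$ eventually leads to
the boundary $\partial\Omega$. There all principal minors of $A+D$ are
nonnegative and at least one is zero. Two more facts follow by expanding minors in
the diagonal entries. If $B$ has nonnegative principal minors, then $B+tI$ is a
$P$-matrix for $t>0$. If $(A+D)(\beta)$ is a $P$-matrix, then so is $A+D$ when the
$d_k$ with $k\notin\beta$ are large.

\subsection{Conditions (a)--(d) are equivalent}

\nt{\bf Proposition 1.} {\em Each of\/ {\rm(a)--(d)} is equivalent to
\begin{equation}\label{bdry}
f=0\quad\text{on }\partial\Omega .
\end{equation}
These conditions pass to principal submatrices. They imply, for $B=A+D$ and
$\beta\ne\emptyset$, that
\begin{equation}\label{lsup}
l(B(\beta))=\sup\{t: B(\beta)-tI\text{ is a $P$-matrix}\}.
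\end{equation}}

{\em Proof.} (a)$\Rightarrow$(b). Let $\Omega':=\{d:l(A+D)>0\}$. Since
$l(B+tI)=l(B)+t$, it suffices to show that $\Omega'$ is closed under raising
coordinates. This set is open, with $f>0$ on it and $f=0$ on its boundary.
Suppose $\partial_kf=0$ at a point of $\Omega'$. Then $f$ is a positive constant
on the line through that point in the direction $e_k$, so the line lies in
$\Omega'$. This is impossible. For very negative $d_k$, the $k$th Gershgorin disk
is isolated and lies in the left half plane, and its single eigenvalue is real
because the characteristic polynomial is real. So $\partial_kf\ne0$ on $\Omega'$.
Moving along the ray $d+t\mathbf 1$, $t\to\infty$, shows that $\partial_kf>0$
there. Raising $d_k$ thus keeps $f$ positive and cannot lead out of $\Omega'$.

(b)$\Rightarrow$(\ref{bdry}). Let $d\in\partial\Omega$ and $B:=A+D$, and suppose
$f(d)>0$. Then $l(B)>0$, so $l(B-\varepsilon I)>0$ for some $\varepsilon>0$. By
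(b), $\det(B-\varepsilon I+D')$ is nonzero, hence positive, for all $d'\ge0$.
Letting $d'_k\to\infty$ for $k\notin\alpha$ gives $(B-\varepsilon I)[\alpha]\ge0$.
So $B$ is a $P$-matrix, a contradiction.

(c)$\Rightarrow$(\ref{bdry}). With the same $B$, some $B[\alpha]$ is zero, so
$l(B)\le l(B(\alpha))\le0$. Since $B$ has no negative eigenvalue, it is singular.

(\ref{bdry})$\Rightarrow$(d). Let $d\in\Omega$ and $i\ne j$. Lower $d_i$ until
$\partial\Omega$ is reached. There (\ref{DJ}) reads
$N_{ij}N_{ji}=N_{ii}N_{jj}\ge0$. The left side does not involve $d_i$, so
\begin{equation}\label{ray}
N_{ij}N_{ji}\ge0\quad\text{on }\Omega .
\end{equation}
Let $d_k\to\infty$ for $k\notin\alpha ij$ and take the leading coefficient. This
shows that the right side of (\ref{DJ}) is nonnegative for $A+D$.

Now assume (d). By continuity, (\ref{HF}) holds for $B=A+D$ with
$d\in\partial\Omega$. If $B[\alpha]=0$, then
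$0\le f(d)\le B[\alpha]B[\alpha^c]=0$, which proves (\ref{bdry}). Condition (d)
passes to principal submatrices, since the remaining $d_k$ may be taken large. So
(\ref{bdry}) holds for each of them, and (\ref{lsup}) follows. Formula
(\ref{lsup}) gives (b), (c), and the finiteness of $l(A+D)$. Finally, (b) and
$l(B+tI)=l(B)+t$ make $l(A+D)$ a Lipschitz function of $d$. \eop

A matrix with real principal minors that satisfies (a)--(d) will be called
{\em totally $\omega$}. This property is unaffected by real changes of the
diagonal, and by permutation and diagonal similarities.

\subsection{Gluing and splitting}

In the setting of (\ref{pieces}) and (\ref{glue}), let
$$q(\alpha):=y(\alpha)^T\adj(B(\alpha))\,u(\alpha),\qquad
r(\gamma):=v(\gamma)^T\adj(C(\gamma))\,x(\gamma)$$
for $\alpha\subseteq X$ and $\gamma\subseteq Y$, with
$q(\emptyset)=r(\emptyset)=0$. Taking Schur complements gives
\begin{equation}\label{minors}
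\begin{gathered}
A_1[\alpha*]=m_1B[\alpha]-q(\alpha),\qquad
A_2[\gamma*]=m_2C[\gamma]-r(\gamma),\\
A[\alpha\cup\gamma]=B[\alpha]C[\gamma]-q(\alpha)r(\gamma).
\end{gathered}
\end{equation}
In the next two proofs, $m_1$, $m_2$ and the diagonal entries of $B$ and $C$ are
treated as free real parameters.

\nt{\bf Proposition 2.} {\em A gluing of two totally $\omega$ matrices is totally
$\omega$.}

\medskip
{\em Proof.} By (\ref{minors}), $A$ has real principal minors. Suppose its
diagonal is such that $A$ is a $P$-matrix, and put
$\varphi(\alpha):=q(\alpha)/B[\alpha]$ and $\psi(\gamma):=r(\gamma)/C[\gamma]$.
For large $m_1$, the matrix $A_1$ is a $P$-matrix, hence GKK. So $B$ is GKK, and
(\ref{DJ}) for the pair $i,*$ gives
\begin{equation}\label{incr}
\varphi(\alpha i)\ge\varphi(\alpha)\ge\varphi(\emptyset)=0 .
\end{equation}
The same holds for $C$ and $\psi$. Now check the sign of (\ref{DJ}) for $A$, the
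set $\alpha\cup\gamma$, and a pair $i,j$ outside this set.

If $i\in X$ and $j\in Y$, the left side equals
$$B[\alpha]B[\alpha i]\,C[\gamma]C[\gamma j]\,
\bigl(\varphi(\alpha i)-\varphi(\alpha)\bigr)
\bigl(\psi(\gamma j)-\psi(\gamma)\bigr)\ge0 .$$
Let $i,j\in X$. If $\psi(\gamma)=0$, the inequality is the one for $B$. Otherwise
take $m_1:=1/\psi(\gamma)$. Then $A[\beta\cup\gamma]=r(\gamma)A_1[\beta*]$ for all
$\beta\subseteq X$. So $A_1$ is a $P$-matrix, hence GKK, and the inequality is the
one for $A_1$. The case $i,j\in Y$ is symmetric. \eop

\noindent{\bf Proposition 3.} {\em An irreducible totally $\omega$ matrix with a
cut is a gluing of two irreducible totally $\omega$ matrices of smaller order.}

\medskip
{\em Proof.} Write $A$ in the form (\ref{glue}). The digraphs of $A_1$ and $A_2$
come from that of $A$ by contracting $Y$ and $X$, respectively. So both matrices
are irreducible.

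By irreducibility, there is a path within $Y$ from the support of $v$ to the
support of $x$, possibly a single vertex. Let $\gamma_0$ be the vertex set of a
shortest one. No other such path lies within $\gamma_0$. By (\ref{paths}),
$r(\gamma)=0$ for $\gamma\subsetneq\gamma_0$, while $r(\gamma_0)$ is a nonzero
constant, independent of the diagonal. Replace $(u,v)$ by $(cu,v/c)$, for a
suitable scalar $c$, to get $r(\gamma_0)=1$. By (\ref{minors}), all $q(\alpha)$
are then real.

Choose any real diagonal for which $A_1$ is a $P$-matrix. Choose the diagonal of
$C(\gamma_0)$ so that it is a $P$-matrix with determinant $m_1$. This is possible
by (\ref{bdry}) for $C(\gamma_0)$: start with large diagonal entries and lower one
of them. Then
$$A[\alpha\cup\gamma]=B[\alpha]C[\gamma]\quad(\gamma\subsetneq\gamma_0),\qquad
A[\alpha\cup\gamma_0]=A_1[\alpha*].$$
Thus $A(X\cup\gamma_0)$ is a $P$-matrix, and so satisfies (\ref{HF}). For sets
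containing all or none of $\gamma_0$, this is exactly (\ref{HF}) for $A_1$. Hence
$A_1$ is totally $\omega$.

In the same way, there is $\alpha_0\subseteq X$ such that $q$ vanishes on its
proper subsets and $q(\alpha_0)$ is a nonzero constant $\kappa$. By (\ref{incr}),
$\kappa>0$. Repeat the last paragraph for $A_2$, now with $B[\alpha_0]=\kappa m_2$,
so that $A[\alpha_0\cup\gamma]=\kappa A_2[\gamma*]$. The powers of $\kappa$ cancel
in (\ref{HF}), so $A_2$ is totally $\omega$. \eop

\subsection{Real matrices without cuts}

Throughout this subsection, $A$ is real, irreducible and totally $\omega$. No
$N_{ab}$ is the zero polynomial, because the shortest paths in (\ref{paths})
contribute distinct monomials of top degree. Differentiating the inverse gives
\begin{equation}\label{der}
\partial_kG_{ab}=-G_{ak}G_{kb},\qquad\text{that is,}\qquad
N_{ak}N_{kb}=N_{ab}\,\partial_kf-f\,\partial_kN_{ab}.
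\end{equation}
The two classes in Theorem~1 arise according to whether some $N_{ab}$ changes
sign on $\Omega$.

\nt{\bf Lemma 1.} {\em If no $N_{ab}$ takes both signs on $\Omega$, then $EAE$ is a
$Z$-matrix for some signature matrix $E$.}

\medskip
{\em Proof.} Take a point of $\Omega$ where no $N_{ab}$ vanishes, and lower $d_1$
until $f=0$. The first row and column of $N$ do not change. By (\ref{ray}),
$\varepsilon_a:=\sgn N_{1a}=\sgn N_{a1}$. At the new point, (\ref{der}) gives
$N_{a1}N_{1b}=N_{ab}N_{11}$, so $\varepsilon_a\varepsilon_bN_{ab}>0$. Hence
$\varepsilon_a\varepsilon_bN_{ab}\ge0$ on all of $\Omega$. For $a\ne b$ and
$D=tI$, one has $t^2G_{ab}\to-A_{ab}$ as $t\to\infty$. So
$\varepsilon_a\varepsilon_bA_{ab}\le0$. \eop

\noindent{\bf Lemma 2.} {\em Let $p\in\R[d]$ be an irreducible multiaffine
polynomial that takes both signs on $\Omega$. Then $p$ has a zero in $\Omega$, so
it divides no principal minor of $A+D$. If $p$ divides $N_{ab}$, then it divides
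$N_{ba}$.}

\medskip
{\em Proof.} Let $p(d)>0>p(d')$ with $d,d'\in\Omega$. Go from $d$ up to
$\max(d,d')$ and then down to $d'$, one coordinate at a time. After a small
perturbation of $d$ and $d'$, no corner of this route is a zero of $p$. So $p$
changes sign on a segment in $\Omega$ parallel to some $e_k$. Write
$p=p_1d_k+p_0$. For an open set of values of the other variables, $p$ changes sign
within $\Omega$ at $d_k=-p_0/p_1$.

If $N_{ab}N_{ba}=pg$, then (\ref{ray}) forces $g$ to vanish at all these points. So
$g$ vanishes identically under the substitution $d_k=-p_0/p_1$, and $p$ divides $g$
by Gauss's lemma. Since $N_{ab}$ is nonzero and multiaffine, $p^2$ does not divide
it. Hence $p$ divides $N_{ba}$. \eop

\noindent{\bf Proposition 4.} {\em If $A$ has no cut and some $N_{ij}$ takes both
signs on $\Omega$, then $A$ is diagonally similar to a real symmetric matrix.}

\medskip
{\em Proof.} Here $i\ne j$, and some irreducible factor $p$ of $N_{ij}$ takes both
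signs on $\Omega$. Let $S\ne\emptyset$ be the set of those $k$ for which $p$
involves $d_k$. Then $W:=S^c$ contains $i$ and $j$.

\smallskip
{\em Step 1: $W=\{i,j\}$.} Put
$$U:=\{a\in W:p\nmid N_{ia}\},\qquad U':=W\setminus U .$$
Then $i\in U$ and $j\in U'$. Let $a\in U$ and $b\in U'$. Since $p$ does not involve
$d_a$, it divides both $N_{ib}$ and $\partial_aN_{ib}$. By (\ref{der}), it divides
$N_{ia}N_{ab}$. So it divides $N_{ab}$, and also $N_{ba}$ by Lemma~2.

Let $R:=((A+D)(S))^{-1}$ and $f_S:=(A+D)[S]$. The inverse of $G(W)$ is the Schur
complement
$$M:=(A+D)(W)-A(W,S)\,R\,A(S,W).$$
The denominators $f$ and $f_S$ are prime to $p$, so both matrices can be reduced
modulo $p$. The reduction of $G(W)$ is block diagonal with respect to $U,U'$, and
therefore so is that of $M$. Each entry of $f_SM(U,U')$ is a multiaffine polynomial
in the $d_k$, $k\in S$, and is divisible by $p$, which involves all these
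variables. Hence
$$M(U,U')=\frac{p}{f_S}\,K$$
for a constant matrix $K$. Here $K\ne0$, since otherwise $G(U,U')=0$.
Differentiating with respect to $d_k$, $k\in S$, gives
$$\bigl(A(U,S)Re_k\bigr)\bigl(e_k^TRA(S,U')\bigr)=\partial_k(p/f_S)\,K .$$
The scalar on the right is nonzero, since $p$ does not divide $f_S\,\partial_kp$.
So $K=\xi\eta^T$ has rank one. Moreover, every column of $A(U,S)R$ is a multiple
of $\xi$, and every row of $RA(S,U')$ is a multiple of $\eta^T$. The same is then
true of $A(U,S)$ and $A(S,U')$, respectively. Also,
$$A(U,U')=M(U,U')+A(U,S)\,R\,A(S,U')$$
is a multiple of $\xi\eta^T$. Thus $A(U,U^c)$ and $A(U'^c,U')$ have rank at most
one. Exchanging $U$ and $U'$ gives the same for $A(U',U'^c)$ and $A(U^c,U)$. Both
$U^c$ and $U'^c$ have at least two elements, and $A$ has no cut. So $\#U=\#U'=1$.

\smallskip
{\em Step 2: symmetry spreads from $i,j$ to all indices.} By Step~1, $p$ involves
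every variable that can occur in $N_{ij}$ or $N_{ji}$. So both are constant
multiples of $p$, with a positive ratio by (\ref{ray}). After a real diagonal
similarity, $G_{ij}=G_{ji}$ identically. Differentiation gives
$G_{ik}G_{kj}=G_{jk}G_{ki}$, so one may define the rational functions
$$\theta_k:=\frac{G_{ik}}{G_{jk}}=\frac{G_{ki}}{G_{kj}},\qquad k\in S .$$
Differentiate each of the two expressions with respect to $d_s$, $s\in S$. By
(\ref{der}),
\begin{equation}\label{theta}
\partial_s\theta_k=(\theta_k-\theta_s)\,\frac{G_{js}G_{sk}}{G_{jk}}
=(\theta_k-\theta_s)\,\frac{G_{ks}G_{sj}}{G_{kj}} .
\end{equation}

Let $V\subseteq S$ be a maximal set of indices $k$ with the same function
$\theta_k$. For $s\in S\setminus V$, formula (\ref{theta}) shows that
$G_{sk}/G_{jk}$ is the same for all $k\in V$. This also holds for $s=i$ and
$s=j$. So $G(V^c,V)$ has rank one. Since $G(V)$ is invertible and
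$$(A+D)(V^c)\,G(V^c,V)+A(V^c,V)\,G(V)=0,$$
the block $A(V^c,V)$ has rank at most one. The second expression in (\ref{theta})
gives the same for $A(V,V^c)$. As $i,j\in V^c$ and there is no cut, $\#V=1$.

So the $\theta_k$ are distinct, and (\ref{theta}) yields
$$G_{js}G_{sk}G_{kj}=G_{jk}G_{ks}G_{sj}$$
for all $k,s\in S$. This identity also holds if $k$ or $s$ is $i$ or $j$. Fix a
point of $\Omega$ where no entry of $G$ vanishes, and put
$E:=\diag(G_{jk}/G_{kj})_{k=1}^n$. Then $E$ has positive diagonal and $EG$ is
symmetric. Hence $E^{1/2}GE^{-1/2}$ is symmetric, and so is $E^{1/2}AE^{-1/2}$. \eop

\subsection{Proof of Theorem 1}

Complex matrices are handled by the following result.

\nt{\bf Theorem (Hartfiel and Loewy \cite{HL}, Loewy \cite L).} {\em Let $A$ be
irreducible and have no cut. Any matrix with the same corresponding principal
minors is diagonally similar to $A$ or to $A^T$.}

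\medskip
Let $A$ be irreducible and totally $\omega$, with no cut. The conjugate matrix
$\overline A$ has the same principal minors. So either $\overline A=EAE^{-1}$ or
$A^*=EAE^{-1}$, with $E$ diagonal.

In the first case, irreducibility forces the diagonal entries of $E$ to have equal
moduli, which may be taken to be one. If $F$ is diagonal with $F^2=E$, then
$FAF^{-1}$ is real. Lemma~1 and Proposition~4 show that it is diagonally similar to
a $Z$-matrix or to a real symmetric matrix.

In the second case, $G^*=EGE^{-1}$ on $\Omega$. At a point where no entry of $G$
vanishes, (\ref{ray}) gives $E_{aa}/E_{bb}=|G_{ba}|^2/(G_{ab}G_{ba})>0$. So the
diagonal of $E$ may be taken positive, and $E^{1/2}AE^{-1/2}$ is Hermitian.

Proposition~3 and induction on the order now show that (d) implies (e).
Conversely, Hermitian matrices and $Z$-matrices satisfy (d), since positive
definite matrices and $M$-matrices are GKK \cite{C1}. Gluing preserves (d) by
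Proposition~2. The principal minors of a block triangular matrix are products of
those of its diagonal blocks, so (\ref{HF}) for the blocks gives (\ref{HF}) for the
matrix. Thus (e) implies (d). Together with Proposition~1, this proves
Theorem~1. \eop

\section{Principal eigenvalues and the stability conjectures}

Call an eigenvalue {\em leftmost\/} if its real part is least.

\nt{\bf Corollary 1.} {\em Let $A$ be irreducible, with real principal minors and
no cut. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $A+D$ has a real leftmost eigenvalue for every $d\in\R^n$.
\item[\rm(ii)] $A$ is totally $\omega$.
\item[\rm(iii)] $A$ is diagonally similar to a Hermitian matrix or to a $Z$-matrix.
\end{itemize}
In that case $A$ satisfies Varga's inequality\/ {\rm(\ref{varga})}, and it is
stable if it is a $P$-matrix.}

\medskip
{\em Proof.} The least real part of the eigenvalues is continuous in $d$, so (i)
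implies condition (a). Theorem~1 gives (ii)$\Rightarrow$(iii). The spectral theorem
and the Perron--Frobenius theorem give (iii)$\Rightarrow$(i). Inequality
(\ref{varga}) is trivial for Hermitian matrices. The eigenvalues of an $M$-matrix
of order $n\ge2$ satisfy $|\arg\lambda|\le\pi/2-\pi/n$ \cite K. For a $Z$-matrix,
apply this to $A-tI$ and let $t\uparrow l(A)$. Finally, a $P$-matrix has
$l(A)>0$. \eop

If the leftmost eigenvalue is required to be simple, the assumptions on
irreducibility and cuts can be dropped. The result is an exact converse of the
Perron--Frobenius theorem.

\nt{\bf Corollary 2.} {\em Let $A$ be real. Then $A+D$ has exactly one leftmost
eigenvalue, counted with multiplicity, for every $d\in\R^n$ if and only if $EAE$ is
an irreducible $Z$-matrix for some signature matrix $E$.}

\medskip
{\em Proof.} Sufficiency is the Perron--Frobenius theorem. Conversely, a unique
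leftmost eigenvalue of a real matrix is real. So $A$ satisfies (a), and $l(A+D)$ is
always simple. If $A$ were block triangular, both diagonal blocks would have a real
eigenvalue by (c). Shifting one block would then make $l(A+D)$ multiple. So $A$ is
irreducible.

Suppose some $N_{ij}$ takes both signs on $\Omega$. By Lemma~2, $N_{ij}$ and
$N_{ji}$ vanish at a common point of $\Omega$. There the Schur complement of $A+D$
on $\{i,j\}$ is $\diag(s_1,s_2)$ with $s_1,s_2>0$. Lowering $d_i$ and $d_j$ by less
than $s_1$ and $s_2$ keeps $f$ positive, so by (\ref{bdry}) the point stays in
$\Omega$. In the limit, $l(A+D)=0$ and $A+D$ has nullity two, a contradiction. So
Lemma~1 applies. \eop

\section{Counterexample}

\subsection{The matrices $A_{m,L,t}$}

The hypothesis on cuts in Corollary~1 cannot be omitted. For $m,L\ge2$ and $t>1$,
consider the matrix with $L\times L$ blocks of order $m$
$$A_{m,L,t}:=\begin{pmatrix}
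tI&-I&&\\
&tI&\ddots&\\
&&\ddots&-I\\
J-I&&&tI
\end{pmatrix}.$$
Start with the symmetric matrix $J-I$ of order $m$. At each of its indices in turn,
glue on the $Z$-matrix $A_2$ of (\ref{pieces}) in which $v=-e_1$, $x=-e_L$, and $C$
is bidiagonal with diagonal $t$ and superdiagonal $-1$. Each off-diagonal entry of
$J-I$ acquires two minus signs. The result is $A_{m,L,t}$ up to a permutation, so
this matrix is totally $\omega$.

Its eigenvalues are the numbers $t-\mu$, where $\mu$ runs over the roots of
$$\det(\mu^LI+J-I)=(\mu^L-1)^{m-1}(\mu^L+m-1).$$
The second factor has no positive root. Hence $l(A_{m,L,t})=t-1>0$, and $A_{m,L,t}$
is a $P$-matrix by (\ref{lsup}). One of the eigenvalues is
\begin{equation}\label{eig}
t-(m-1)^{1/L}e^{-\pi\mathrm i/L}.
\end{equation}
Let $0<\vartheta<\pi$ and choose $L$ with $\pi-\pi/L>\vartheta$. For large $m$, the
argument of (\ref{eig}) exceeds $\vartheta$ at $t=1$. It tends to zero as
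$t\to\infty$, so it equals $\vartheta$ for some $t>1$. Multiplying the matrix by a
positive scalar adjusts the modulus. This proves the following.

\nt{\bf Theorem 2.} {\em Every nonreal complex number is an eigenvalue of a real
$P$-matrix $A$ such that $A+D$ is a GKK $\tau$-matrix whenever it is a $P$-matrix.
In particular, Rayleigh matrices need not be stable.} \hfill$\Box$

\subsection{Numerics}

The matrix $A_{4,5,1.005}$ has order $20$ and least real eigenvalue $0.005$. It also
has the eigenvalues
$$1.005-3^{1/5}e^{\mp\pi\mathrm i/5}\approx-0.0028\pm0.7322\,\mathrm i .$$

\section{Totally nonnegative matrices}

A matrix of order at least three with all minors positive has no cut. It is not
diagonally similar to a $Z$-matrix, since $A_{12}A_{23}A_{31}>0$. By Theorem~1, it
is totally $\omega$ only if it is diagonally similar to a Hermitian matrix. So no
shift-invariant class of $\omega$-matrices contains all three classical families.

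A common determinantal reason for their stability appears if $A+D$ is replaced by
$DA$. Let
$$h_A(d):=\prod_{i<j}(\lambda_i+\lambda_j),$$
where $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $DA$. This is a Hurwitz
determinant. It is a polynomial in $d$ whose coefficients are polynomials in the
principal minors of $A$. Applying the Hurwitz test to $DA$ is a classical idea. The
point here is that the test succeeds coefficient by coefficient for all three
families.

\nt{\bf Proposition 5.} {\em If $A$ is a $P$-matrix and $h_A$ has nonnegative
coefficients, then $DA$ is stable for all $d>0$. The hypothesis holds for positive
definite matrices, nonsingular totally nonnegative matrices, and $M$-matrices.}

\medskip
{\em Proof.} A matrix with positive leading principal minors has a stable multiple
$DA$ with $d>0$ \cite{FF,Ba}. So $h_A$ is not the zero polynomial, and $h_A(d)>0$
for all $d>0$. Since $DA$ is nonsingular and has a real characteristic polynomial,
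it never has an eigenvalue on the imaginary axis. Stability follows by continuity.

The product defining $h_A$ is the Schur function of the partition
$\delta=(n-1,\dots,1)$ of $\nu:=\binom n2$. With $\chi$ the corresponding character
of the symmetric group, the Frobenius formula gives
$$h_A(d)=\frac1{\nu!}\sum_{k\in\set n^\nu}d_{k_1}\cdots d_{k_\nu}
\sum_{\pi\in S_\nu}\chi(\pi)\prod_{s=1}^\nu A_{k_sk_{\pi(s)}} .$$
The inner sum is an immanant of $(A_{k_rk_s})_{r,s=1}^\nu$, and it is unchanged when
$k$ is sorted. After sorting, this matrix is positive semidefinite or totally
nonnegative if $A$ is. Immanants of such matrices are nonnegative, by the theorems
of Schur \cite{Sc} and Stembridge \cite{St}, respectively.

An $M$-matrix may be assumed strictly row diagonally dominant, after a diagonal
similarity \cite{BP}. Now $h_A$ is the determinant of the second additive compound
of $DA$. Row $\{i,j\}$ of that compound is $d_i\rho_{ij}+d_j\rho_{ji}$. Here
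$\rho_{ij}$ has $A_{ii}$ in the diagonal position, $\pm A_{ik}$ in position
$\{k,j\}$ for $k\ne i,j$, and zeros elsewhere. Expand by linearity in each row. Every
resulting determinant is that of a real strictly diagonally dominant matrix with
positive diagonal, and so is positive. \eop

\section{Open problems}

\begin{description}
\item[1.] Theorem~1 is complete, but Corollary~1 is restricted to matrices without
cuts. Every real matrix whose shifts all have a real leftmost eigenvalue is
described by (e), and Theorem~2 shows that the converse fails. Which gluings
preserve this property?
\item[2.] What is the least order of an unstable totally $\omega$ $P$-matrix? It is
at least $5$, since GKK matrices of order at most $4$ are stable \cite{C2}, and at
most $20$ by Section~7.2.
\item[3.] Newton's inequalities for the coefficients of the characteristic
polynomial hold for Hermitian matrices and for $M$-matrices \cite{H3}. Do they hold
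for every totally $\omega$ $P$-matrix?
\end{description}

\end{document}
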